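\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cmll}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lol}{\multimap}
\newcommand{\lollol}{\multimapboth}
\newcommand{\ot}{\oplus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RG}{\mathbb{R}_{\mathcal{G}}}
\newcommand{\pl}{\mathbb{PL}}
\newcommand{\hl}{\mathbb{HL}}
\newcommand{\gau}{\mathbb{GL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rt}{root}

\begin{document}
\title{Holonomic Lawvere Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend Polynomial Lawvere logic with exponentials, logarithms and
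holonomic functions, that is, solutions of linear differential equations with
polynomial coefficients. The resulting logic $\hl$ expresses entropies,
Gaussian probabilities and, on bounded ranges, trigonometric, Bessel and
hypergeometric functions. We prove that it is complete for finite theories.
Its analytic axioms are essentially Taylor's formula, functional equations and
the values of the functions at real points. No rule of inference is added, and
no transcendence conjecture is assumed.

The result rests on a transfer theorem of Artin--Lang type: a real closed
extension of the reals in which these functions obey these axioms obeys every
true inequality between them. The inequality may be non-strict, nested, and in
any number of variables. For the exponential, restricted sine and Gaussian
distribution functions, we show that the textbook identities are the only ones
needed.
\end{abstract}

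\section{Introduction}

Quantitative semantics compares systems by distances, and a logic for it must
prove inequalities between these distances. Following
Lawvere~\cite{Lawvere73}, and motivated by quantitative equational
reasoning~\cite{MPP16}, Bacci, Mardare, Panangaden and Plotkin take
$[0,\infty]$ as the set of truth values, so that a judgement is itself an
inequality. They treat affine functions in~\cite{BMPP23}, polynomials
in~\cite{BMPP24} and rational functions in~\cite{BMPP26}. In each case a
classical theorem supplies completeness for finite theories: Farkas' lemma in
the first, and the Krivine--Stengle Positivstellensatz in the other two.

Many quantities used to compare probabilistic systems are not algebraic.
Relative entropy involves logarithms, differential privacy involves
exponentials, and Gaussian noise brings in the normal distribution function.
For these there is no classical theorem to appeal to. Polynomial approximation
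proves strict inequalities on compact sets, but the inequalities of interest
are usually tight. Pinsker's inequality, for example, is an equality whenever
the two distributions agree, so a proof of it cannot afford any uniform error.

In this paper we develop \emph{Holonomic Lawvere logic} ($\hl$), which has
these functions as connectives, and we prove the theorem of real algebra that
its completeness requires. Informally, it says that \emph{every true inequality
between holonomic functions follows by algebra from their identities and
Taylor's formula}.

The \emph{main contributions} are:
\begin{enumerate}[noitemsep,wide,topsep=0pt]
\item We give a deduction system for $\hl$ (Table~\ref{tab:axioms}) and prove
it complete for finite theories (Theorem~\ref{thm:complete}). It consists of
Polynomial Lawvere logic ($\pl$) and axiom schemes. Thus any valid inference is
a $\pl$-consequence of finitely many instances of the schemes.

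\item We prove a transfer theorem (Theorem~\ref{thm:transfer}). Every real
closed field over $\R$ whose functions satisfy the axioms embeds, together with
those functions, in an elementary extension of the reals. The field is not
assumed to satisfy an intermediate value, mean value or least upper bound
principle for the new functions.

\item For the fragment with $\exp$, $\log$, restricted $\sin$ and the Gaussian
distribution function on the whole line, we reduce the functional equations to
the addition laws, $\cos^2+\sin^2=1$, and one differential equation with its
derivatives (Theorem~\ref{thm:gauss}).
\end{enumerate}
As in $\pl$, every real number is a constant of the language, and the value of
a function at a given real is available as an axiom. We make no claim of
decidability.

\textbf{Related Work.}
Provers based on approximation~\cite{AP10} and $\delta$-decision
procedures~\cite{GAC12} handle special functions, but give no completeness
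guarantee for tight inequalities. The closest certificate theorem we know is
that of Henrion, Ibrahim and Magron~\cite{HIM26}. It covers polynomials that
are strictly positive along one holonomic trajectory on a bounded interval.

Ordered exponential fields with Taylor axioms go back to Dahn and
Wolter~\cite{DW83}. Kovalyov~\cite{Kov26} derives from explicit axioms the true
universal sentences in which $\exp$ is applied to a single variable. Assuming
Schanuel's conjecture, the real exponential field is decidable~\cite{MW96} and
is axiomatised by definable completeness and $\exp'=\exp$~\cite{BG26}. The
axioms in these works do not mention arbitrary real constants, and we do not
settle the constant-free questions. Miller~\cite{Miller10} characterises
decidability for quasianalytic functions in terms of oracles. Quantifier
elimination is known in much larger languages, which contain all restricted
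analytic functions or are closed under implicit functions~\cite{DMM94,RS13}.

Two ideas in our proof are borrowed. Lemma~\ref{lem:ax} is Ax's argument with
Lie derivatives~\cite{Ax71}, and applying it to a connection form is the
approach of Bl\'azquez-Sanz, Casale, Freitag and Nagloo~\cite{BCFN21}. The
passage from bounded to unbounded exponentials follows Ressayre's
method~\cite{Ressayre93,DMM94,DS00}. What we add is the removal, one scale at a
time, of the errors that Taylor's formula cannot detect, and the proof that
functional equations control all the errors that cannot be removed directly.

\textbf{Synopsis.}
After the background in Section~\ref{sec:prelim}, we define $\hl$ in
Section~\ref{sec:hl} and its deduction system in Section~\ref{sec:system}.
Examples follow in Section~\ref{sec:applications}. Section~\ref{sec:flat}
contains the geometric core, from which Section~\ref{sec:completeness} derives
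the main theorems. Section~\ref{sec:concl} concludes. Two proofs are placed in
Appendix~\ref{appendix}.

\section{Preliminaries and Notation}\label{sec:prelim}

\textbf{Polynomial Lawvere logic.}
Formulas of $\pl$ are built from variables, constants $r\in[0,\infty)$ and
$\bot$ by $\ot$, $\lol$ and multiplication. A model $\M$ evaluates them in
$[0,\infty]$, with $\bot$ as $\infty$, with $\ot$ as sum, and with
$\phi\lol\psi$ as the truncated difference of $\psi$ and $\phi$. The
conventions are $0\cdot\infty=0$ and $\M(\bot\lol\bot)=0$. The derived
connectives $\land,\lor,\lollol$ compute maximum, minimum and distance. A
judgement $\Gamma\vdash\psi$ holds in $\M$ if
$\sum_{\phi\in\Gamma}\M(\phi)\ge\M(\psi)$.

We need only the following about the deduction system of~\cite{BMPP24}. Its
rules are sound schemes, and it is \emph{finitely complete}: if a finite set
$S$ of judgements semantically entails $\gamma$, then $\gamma$ is provable from
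$S$.

\textbf{Real algebra.}
Our reference is~\cite{BCR98}. Algebraic and semialgebraic sets are defined
over $\R$. If $P$ has coordinates in a real closed field $K\supseteq\R$, then
$P\in S$ means that $P$ satisfies a formula defining $S$. By Tarski's theorem
the choice of formula does not matter, and it may contain quantifiers. An
element of $K$ is \emph{bounded} if its absolute value is below some real, and
\emph{infinite} otherwise. We write $|\cdot|$ for the Euclidean norm.

\textbf{Tame functions.}
Van den Dries and Speissegger~\cite{DS00} construct an expansion $\RG$ of the
real field that is o-minimal and polynomially bounded, with field of exponents
$\Q$. It defines all analytic functions on compact boxes. It also defines, near
$0^+$, the sum of every real power series that is multisummable in the positive
real direction. We use three properties.
\begin{enumerate}[label=(G\arabic*),leftmargin=*,noitemsep]
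\item\label{G1} A definable set has finitely many connected components.
\item\label{G2} (\L ojasiewicz inequality~\cite{DM96}.) Let $g,h$ be continuous
definable functions on a compact set, with $h=0$ wherever $g=0$. Then
$|h|^L\le C|g|$ for some $L\ge1$ and $C$.
\item\label{G3} (\cite[Theorem~B]{DS00}.) Let $M$ be an elementary extension of
$\RG$ and $E\colon(M,+)\to(M^{>0},\cdot)$ an isomorphism of ordered groups.
Suppose that $E$ agrees with $\exp$ on $[0,1]$, and that $E(x)>x^n$ whenever
$x>n^2$, for $n=1,2,\dots$. Then $(M,E)$ is an elementary extension of
$(\RG,\exp)$.
\end{enumerate}

We call $f\colon[0,1]\to\R$ \emph{holonomic} if it is $C^\infty$, is definable
in $\RG$, and satisfies a non-zero homogeneous linear differential equation
with coefficients in $\R[x]$. The equation may have singular points in $[0,1]$.
The first two conditions are automatic if $f$ is analytic on $[0,1]$. After
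rescaling, the definition therefore covers the trigonometric, Airy, Bessel and
hypergeometric functions, the polylogarithms and the complete elliptic
integrals, on any compact interval where they are analytic.

It also covers Gaussian tails. The Mills ratio
\[
m(a)=e^{a^2/2}\int_a^\infty e^{-t^2/2}\,dt
    =\int_0^\infty \frac{e^{-w}\,dw}{\sqrt{a^2+2w}}\qquad(a\ge0)
\]
satisfies $m'=am-1$. By the second formula, $a\,m(a)$ is a Borel sum in
$a^{-2}$ in the positive direction. Hence $\mu(x)=m(1/x-1)$, with $\mu(0)=0$,
is holonomic.

Throughout, $\FF$ is any family of holonomic functions that is closed under
negation and differentiation and contains $e^x$, $\log(\frac12+x)$ and
$\arctan(x-\frac12)$. The last two make $\log(1+t)$ and $\arctan t$ available
for $|t|\le\frac12$. One may take for $\FF$ the family of all holonomic
functions.

\section{Holonomic Lawvere Logic}\label{sec:hl}

\textbf{Syntax.}
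The formulas of $\hl$ are obtained by adding to the grammar of $\pl$ the
clauses
\[
[f]\phi \;\mid\; \exp\phi \;\mid\; \log\phi \;\mid\;
\rt(\phi_0,\dots,\phi_k;\psi_0,\dots,\psi_k)
\qquad(f\in\FF,\ k\ge1).
\]

\textbf{Semantics.}
Models are as for $\pl$. With $e^\infty=\log\infty=\infty$, we put
\begin{gather*}
\M([f]\phi)=\max\{0,f(\min\{\M(\phi),1\})\},\\
\M(\exp\phi)=e^{\M(\phi)},\qquad
\M(\log\phi)=\log\max\{\M(\phi),1\}.
\end{gather*}
The value of $\rt(\bar\phi;\bar\psi)$ is the least $t\in[0,\infty)$ such that
\[
Q(t)=\textstyle\sum_{i\le k}\big(\M(\phi_i)-\M(\psi_i)\big)t^i\ge0 .
\]
It is $\infty$ if there is no such $t$ or if an argument is infinite. This
connective is a residual for polynomials. In particular, it defines
$\phi/\psi=\rt(0,\psi;\phi,0)$ and $\sqrt\phi=\rt(0,0,1;\phi,0,0)$. Judgements
and semantic consequence $S\models\gamma$ are defined as in $\pl$.

\textbf{Gaussian Lawvere logic} ($\gau$) has the same definition with $\FF$
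replaced by $\GG$, the closure of $\{e^x,\sin x,\mu\}$ under negation and
differentiation. It expresses the normal distribution function on the whole
line, since for $a\ge0$
\[
\Phi(-a)=1-\Phi(a)=(2\pi)^{-1/2}\,e^{-a^2/2}\,\mu\big(1/(1+a)\big).
\]

\textbf{Conditions.}
The Boolean formulas of $\pl$ express ``$\phi$ is finite'', ``$\phi\ge\psi$''
and their propositional combinations~\cite{BMPP24}. We represent a signed
quantity as the difference of two finite formulas. In particular, $f(\phi)$
abbreviates the difference of $[f]\phi$ and $[-f]\phi$. Moving negative terms
to the other side turns a polynomial inequality between signed quantities into
a Boolean formula. Every semialgebraic condition on them is therefore expressed
by a judgement, and we state such judgements in ordinary notation.

\section{Deduction System for $\hl$}\label{sec:system}

We first make precise what counts as a functional equation. Let
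$W\subseteq[0,1]^n\times\R^k$ be a semialgebraic set, with points $w=(x,s)$. An
\emph{$\FF$-fraction} is a quotient of two real polynomials in $w$ and finitely
many terms $f(x_i)$, with $f\in\FF$. A \emph{Liouville expression} has the form
\begin{equation}\label{eq:liouville}
\Lambda=\eta+\sum_i\alpha_i\log(1+\lambda_i)+\sum_j\beta_j\arctan\tau_j
\qquad(\alpha_i,\beta_j\in\R),
\end{equation}
where the sums are finite and the \emph{arguments} $\eta,\lambda_i,\tau_j$ are
$\FF$-fractions. Its \emph{domain} is the set of $w\in W$ at which all
arguments are defined and have absolute value below $\frac12$.

\begin{definition}[Functional Equation]
A \emph{functional equation} is a pair $(W,\Lambda)$ such that $\Lambda$ is
locally constant on its domain.
\end{definition}

Every polynomial identity $\eta=0$ that holds on a semialgebraic set is an
example. Addition laws, Landen's transformation and the defining differential
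equations are of this kind. Logarithms allow for identities such as
$\log f(x)-\sqrt2\log(1+x)=0$, where $f(x)=(1+x)^{\sqrt2}$.

By~\ref{G1}, the expression in a functional equation takes finitely many
values. Also, $\Lambda$ is small when its arguments are small. So there is
$\e_\Lambda\in(0,\frac12)$ such that, for $w\in W$,
\begin{equation}\tag{\textsc{fun}}
\text{if all arguments are defined and lie in }[-\e_\Lambda,\e_\Lambda],
\text{ then }\Lambda(w)=0 .
\end{equation}
By Taylor's theorem, for $f\in\FF$ and $N\ge1$ there is a real $C_{f,N}$ such
that
\begin{equation}\tag{\textsc{tay}}
\Big|f(y)-\sum_{j<N}\frac{f^{(j)}(x)}{j!}(y-x)^j\Big|\le C_{f,N}\,|y-x|^N
\qquad(x,y\in[0,1]).
\end{equation}
Fix \emph{any} valid choice of these constants. Completeness will hold however
small the $\e_\Lambda$ and however large the $C_{f,N}$ are. Thus the axioms
need to carry only local information.

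The deduction system of $\hl$ consists of the rules of $\pl$, applied to all
formulas of $\hl$, and the axioms in Table~\ref{tab:axioms}.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}p{0.82\textwidth}}
\hline
(\textsc{cong}) & Each new connective takes equal values at equal arguments.\\
(\textsc{dom}) & $[f]\phi$ is finite, \ $[f]\phi=[f](\phi\lor1)$, \ and \
$[f]\phi\lor[-f]\phi=0$.\\
(\textsc{root}$_1$) & If $\rho$ is finite, then so are its arguments,
$Q(\rho)\ge0$, and $\rho\,Q(\rho)=0$.\\
(\textsc{root}$_2$) & Suppose the arguments of $\rho$ are finite. If
$\phi_k>\psi_k$, then $\rho$ is finite. If $\theta$ is finite and
$Q(\theta)\ge0$, then $\rho\le\theta$.\\
(\textsc{log}) & $\exp(\log\phi)=\phi\land1$.\\
\hline
(\textsc{exp}) & $\exp(\phi\ot\psi)=(\exp\phi)(\exp\psi)$ and
$\exp\phi\ge1\ot\phi$. If $\phi$ is finite, so is $\exp\phi$. If $\phi\le1$,
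then $\exp\phi=[e^x]\phi$.\\
(\textsc{val}) & $[f]r=\max\{0,f(r)\}$, for each real $r\in[0,1]$.\\
(\textsc{tay}) & Taylor's inequalities, at formulas $x,y\le1$.\\
(\textsc{fun}) & The functional equations, at signed quantities $w\in W$.\\
\hline
\end{tabular}
\medskip
\caption{Axioms of $\hl$. The first group describes the connectives and the
second is analytic. Here $\rho=\rt(\bar\phi;\bar\psi)$ and
$Q(t)=\sum_{i\le k}(\phi_i-\psi_i)t^i$.}
\label{tab:axioms}
\end{table}

The system for $\gau$ is the same, except that (\textsc{fun}) is replaced by
the following list (\textsc{gau}), for $x,y\ge0$ with $x+y\le1$:
\begin{gather*}
\cos^2x+\sin^2x=1,\qquad
\mu^{(j)}(x)=p_j(x)\mu(x)+q_j(x)\quad(x\ne0,\ j\ge1),\\
\cos(x+y)=\cos x\cos y-\sin x\sin y,\\
\sin(x+y)=\sin x\cos y+\cos x\sin y .
\end{gather*}
Here $p_j,q_j\in\R[1/x]$ are obtained by differentiating
$x^2\mu'=1-(1/x-1)\mu$.

\begin{theorem}[Soundness]
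In $\hl$ and in $\gau$, if $\gamma$ is provable from $S$, then
$S\models\gamma$.
\end{theorem}
\begin{proof}
The rules of $\pl$ are sound for all values of their formulas, and the axioms
hold in every model.\qed
\end{proof}

\section{Applications: Tight Inequalities}\label{sec:applications}

Each inequality below is an equality on a set of positive dimension. All three
are known to be true, so Theorems~\ref{thm:complete} and~\ref{thm:gauss} give
them finite proofs with no error term.

\smallskip
\textbf{Relative entropy.}
Take the hypotheses $\bigoplus_ip_i=1$ and $\bigoplus_iq_i=1$, for $i\le n$,
and let $t=\frac12\bigoplus_i(p_i\lollol q_i)$ be the total variation distance.
The connective $\log$ is the positive part of the logarithm. Pinsker's
inequality is therefore the judgement
\[
\textstyle\bigoplus_i p_i\log(p_i/q_i)\;\vdash\;
2t^2\ot\bigoplus_i p_i\log(q_i/p_i).
\]
The rule $0\cdot\infty=0$ gives the usual conventions for vanishing
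probabilities. For every $n$, this judgement is provable in $\gau$.

\smallskip
\textbf{Gaussian isoperimetry.}
Let $\varphi=\Phi'$. Bobkov's two-point inequality~\cite{Bobkov97} says that if
$2\Phi(z)=\Phi(x)+\Phi(y)$ and $2h=\Phi(x)-\Phi(y)$, then
\[
\sqrt{\varphi(x)^2+h^2}+\sqrt{\varphi(y)^2+h^2}\;\ge\;2\varphi(z).
\]
This too is provable in $\gau$. The variables range over the whole line. The
first hypothesis shows how inverse functions are handled: their graphs can be
stated as hypotheses.

\smallskip
\textbf{Bessel functions.}
Gr\"unbaum's inequality~\cite{Grunbaum73} says that
$1+J_0(z)\ge J_0(x)+J_0(y)$ when $z^2=x^2+y^2$. For each real $R>0$, its
restriction to $x,y,z\in[0,R]$ is provable in $\hl$, provided that
$J_0(Rx)\in\FF$.

\section{Holonomic Fields \& Flat Errors}\label{sec:flat}

\begin{definition}[Holonomic Field]
A \emph{holonomic field} is a real closed field $K\supseteq\R$, with a function
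$f\colon[0,1]_K\to K$ for each $f\in\FF$ and a homomorphism
$E\colon(K,+)\to(K^{>0},\cdot)$, such that:
\begin{enumerate}[label=(\roman*),noitemsep,leftmargin=*]
\item each $f$ extends the real function of that name, and $-f$ is interpreted
by the negative of $f$;
\item \textup{(\textsc{tay})} and \textup{(\textsc{fun})} hold in $K$, for some
positive real constants $C_{f,N}$ and $\e_\Lambda$;
\item $E$ agrees on $[0,1]_K$ with the interpretation of $e^x$, and
$E(x)\ge1+x$ for $x\ge0$.
\end{enumerate}
A \emph{Gaussian field} is defined in the same way from $\GG$ and
\textup{(\textsc{gau})}.
\end{definition}

\begin{remark}
Taylor's formula determines values only up to \emph{flat} errors, smaller than
all powers of a given infinitesimal. Take a positive infinitesimal $t$ in an
ultrapower of $\R$. Multiply $\pm\sin$ and $\pm\cos$ by $1+e^{-1/t}$ at those
$x$ for which $x/t-1$ is infinitesimal. Then (i) and (\textsc{tay}) still hold,
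but $\cos^2t+\sin^2t>1$. We must show that, once the functional equations are
imposed, no flat error can violate a true inequality.
\end{remark}

For this section, fix a holonomic or Gaussian field $K$ and tuples
$F_1,\dots,F_n$ of its function symbols. Put
$F(x)=(F_1(x_1),\dots,F_n(x_n))\in\R^d$. Let
$\Gamma\subseteq[0,1]^n\times\R^d$ be the graph of the real function $F$, and
define the \emph{error} of a real point by
\[
\Delta(x,y)=y-F(x).
\]
We call $(x_i,y_i)$ the $i$-th \emph{block} of $(x,y)$, and write $\Delta_i$
for its error. Finally, fix a point $P$ on the graph of $F$ \emph{as computed
in $K$}. By (i) and (\textsc{tay}) with $N=1$, the point $P$ is bounded and its
standard part lies in $\Gamma$.

Our goal is to show that every semialgebraic set containing $P$ meets $\Gamma$.

\begin{definition}[Rich and Controlled Sets]\label{def:control}
An irreducible algebraic set $Z\subseteq\R^{n+d}$ is \emph{rich} if
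$\Gamma\cap Z$ is Zariski dense in $Z$. It is \emph{controlled} if there are a
non-empty Zariski open set $Z^\circ$ of regular points of $Z$, and
semialgebraic sets $S_N\subseteq[0,1]^n\times\R^d$ containing $P$, for $N\ge1$,
with the following property. For every $u\in\Gamma\cap Z^\circ$ there is a
$C^1$ map $\delta$ from a neighbourhood of $u$ in $\R^{n+d}$ to some $\R^\rho$,
with $\rho\ge0$, such that $\delta(u)=0$, the restriction $\delta|_Z$ is a
submersion at $u$, and for each $N$
\begin{equation}\label{eq:control}
|\Delta(p)|=O\big(|\delta(p)|+\dist(p,Z)^N\big)
\qquad\text{for $p\in S_N$ near $u$.}
\end{equation}
\end{definition}

The map $\delta$ is the part of the error that can be cancelled by moving along
$Z$. The estimate says that the rest of the error is flat.

\subsubsection*{Removing Flat Errors.}
The coordinates of $P$ involve finitely many scales of infinitesimals. We treat
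them one at a time, starting with the largest.

\begin{proposition}\label{prop:remove}
If every rich set is controlled, then every semialgebraic set containing $P$
meets $\Gamma$.
\end{proposition}

\begin{proof}
The ordered ring $\R[P]\subseteq K$ consists of bounded elements and has finite
Krull dimension. Its convex prime ideals therefore form a finite chain
\[
\pp_0\supsetneq\pp_1\supsetneq\dots\supsetneq\pp_\ell=0,
\]
where $\pp_0$ is the ideal of infinitesimals. Let $P_j$ be the image of $P$ in
the real closure of the ordered fraction field of $\R[P]/\pp_j$. A closed
semialgebraic set is a finite union of sets defined by weak
inequalities~\cite[\S2.7]{BCR98}. Hence, if it contains $P_{j+1}$, it contains
$P_j$.

We show by induction that every semialgebraic set containing $P_j$ meets
$\Gamma$. This is true for $j=0$, since $P_0$ is the standard part of $P$. The
case $j=\ell$ is the proposition. Assume it for $j$, and suppose that a
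semialgebraic set $S$ contains $P_{j+1}$ and misses $\Gamma$.

Let $Z$ be the smallest algebraic set containing $P_j$. It is irreducible. If a
polynomial $g$ does not vanish on $Z$, then $Z\cap\{g\ne0\}$ contains $P_j$ and
so meets $\Gamma$. Thus $Z$ is rich, and hence controlled.

\paragraph{Step 1 (A lower bound for the error).}
Let $h$ be the sum of the squares of a finite set of generators of the ideal of
$Z$. Then $\bar h=h(P_{j+1})$ is a positive infinitesimal in
$\pp_j/\pp_{j+1}$. The elements of $\R[P]/\pp_{j+1}$ whose absolute value is
below every power of $\bar h$ form a convex prime ideal not containing
$\bar h$. Since $\pp_j$ and $\pp_{j+1}$ are consecutive, this ideal is zero.

By shrinking $S$, assume that $S=\{g_0=0,\ g_1>0,\dots,g_k>0\}$. By the
previous paragraph, for large $M$ the compact set
\[
S'=\{p\in B : g_0(p)=0,\ g_i(p)\ge h(p)^M\ (1\le i\le k)\}
\]
contains $P_{j+1}$. Here $B$ is the product of $[0,1]^n$ and a large closed
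ball. As $S'\setminus Z\subseteq S$, the error vanishes on $S'$ only at points
of $Z$. So~\ref{G2} gives $L$ and $C$ with
\begin{equation}\label{eq:loj}
\dist(p,Z)^L\le C\,|\Delta(p)|\qquad(p\in S').
\end{equation}

\paragraph{Step 2 (A real point of $Z$).}
Put $N=L+1$ and $S''=(S'\cap\overline{S_N})\setminus Z$. This set contains
$P_{j+1}$, so $Z\cap\overline{S''}$ contains $P_j$. Triangulate $B$
semialgebraically, compatibly with $S''$ and $Z\cap B$~\cite[\S9.2]{BCR98}. Let
$T$ be the union of the open simplices of dimension $\dim Z$ that lie in
$Z\cap\overline{S''}$. The remaining simplices of $Z\cap\overline{S''}$ lie in
a proper algebraic subset of $Z$. Hence $P_j\in T\cap Z^\circ$, and by
induction there is a real point $u\in\Gamma\cap T\cap Z^\circ$.

\paragraph{Step 3 (Cancelling the error).}
By invariance of domain, the open simplex $\sigma$ containing $u$ is a
neighbourhood of $u$ in $Z$. It is also a face of an open simplex contained in
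$S''$. Moving towards the barycentre of that simplex gives continuous maps
$\psi_t\colon\sigma\to S''$, for $0<t<1$, which converge uniformly to the
inclusion as $t\to0$.

Take $\delta$ as in Definition~\ref{def:control}. There are arbitrarily small
closed $\rho$-discs $D\subseteq\sigma$ through $u$ that $\delta$ maps
homeomorphically onto a ball centred at $0$. By Brouwer's theorem,
$\delta\circ\psi_t$ has a zero in $D$ for all small $t$. (For $\rho=0$ this is
trivial.) Thus there are points $p\in S''$ arbitrarily close to $u$ with
$\delta(p)=0$.

By continuity, \eqref{eq:control} holds on $\overline{S_N}$ near $u$. Together
with~\eqref{eq:loj}, it gives
\[
\dist(p,Z)^L=O\big(\dist(p,Z)^{L+1}\big)
\]
at these points. This is impossible, since $\dist(p,Z)$ is positive and tends
to $0$.\qed
\end{proof}

\begin{remark}\label{rmk:constant}
To show that rich sets are controlled, it suffices to treat those on which no
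$x_i$ is constant. Indeed, suppose that $x_i=c_i$ on a rich set $Z$. By
density, $c_i\in[0,1]$ and $y_i=F_i(c_i)$ on $Z$. So $Z$ is the product of a
point and a set that is rich for the other blocks. Include in $S_N$ the
inequalities between $x_i$ and $y_i$ given by (\textsc{tay}) at the real point
$c_i$. They imply $\Delta_i(p)=O(|x_i-c_i|^N)=O(\dist(p,Z)^N)$. The block can
therefore be discarded. If no block remains, take $\rho=0$.
\end{remark}

\subsubsection*{Two Lemmas on Integrability.}
The first lemma will produce a Lie algebra from a rich set. The second gives
equations for its orbits, and explains the shape of~\eqref{eq:liouville}.

\begin{lemma}[after Ax]\label{lem:ax}
Let $U$ be a connected analytic submanifold of a real affine space, with
Zariski closure $V$. Let $\theta_1,\dots,\theta_k$ be rational $1$-forms on $V$
whose restrictions to $U$ vanish. Suppose that every $d\theta_i$ is an
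$\R(V)$-linear combination of the forms $\theta_j\wedge\theta_l$. Then the
$\R(V)$-space of linear relations among the $\theta_i$ has a basis of real
vectors.
\end{lemma}

\begin{proof}
By analytic continuation, $V$ is irreducible and every non-empty open subset of
$U$ is Zariski dense in $V$. Let $D$ be a rational vector field on $V$ killed
by all the $\theta_i$. By Cartan's formula,
$L_D\theta_i=\iota_Dd\theta_i+d(\theta_i(D))=0$. So if $(\lambda_i)$ is a
relation, then so is $(D\lambda_i)$.

Take a basis of relations in reduced echelon form. Applying $D$ to one of its
members gives a relation with zeros in all pivot positions, hence zero. Thus
every entry $g$ of the basis is killed by every such $D$. It follows that $dg$
is a combination of the $\theta_i$. So $g$ is constant on an open subset of
$U$, and therefore on $V$.\qed
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $H\subseteq\mathrm{GL}_d(\R)$ be a connected Lie subgroup, not necessarily
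closed, with Lie algebra $\hh$, and let $c\in\R^d$. There are finitely many
expressions $\Lambda_l(y)$ of the form~\eqref{eq:liouville}, whose arguments
are real rational functions of $y$, defined and zero at $c$, such that:
\begin{enumerate}[label=(\alph*),noitemsep,leftmargin=*]
\item each $\Lambda_l(gc)$ is a locally constant function of $g\in H$, wherever
it is defined;
\item the common kernel of the differentials of the $\Lambda_l$ at $c$ is
$\hh c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subseteq\mathrm{GL}_d(\CC)$ be the smallest algebraic group whose Lie
algebra $\gl$ contains $\hh$. It is connected and contains $H$. By Chevalley's
theorem, $[\gl,\gl]=[\hh_\CC,\hh_\CC]\subseteq\hh_\CC$, and this is the Lie
algebra of the derived group $G'$~\cite[\S7]{Borel91}. Let $G_c$ be the
stabiliser of $c$. The quotient $B=G/(G_cG')$ is a connected commutative linear
algebraic group, so $B\cong(\CC^\times)^a\times\CC^b$.

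The orbit $O=Gc$ is smooth, irreducible and locally closed. It has an
equivariant map to $B$ that sends $c$ to the identity. Write its coordinates as
$\chi_1,\dots,\chi_a,\zeta_1,\dots,\zeta_b$. The kernel of its differential at
$c$ is $[\gl,\gl]c$.

Choose a basis of the invariant $1$-forms on $B$ that kill the image of $\hh$.
Their pullbacks to $O$ are the differentials of expressions
\begin{equation}\label{eq:complex}
\textstyle\sum_i\kappa_i\log\chi_i+\sum_j\kappa'_j\zeta_j
\qquad(\kappa_i,\kappa_j'\in\CC).
\end{equation}
These differentials kill $\hh y$ at every $y\in O$. Their common kernel in
$T_cO$ is $\hh_\CC c+[\gl,\gl]c=\hh_\CC c$.

Represent the $\chi_i$ and $\zeta_j$ by rational functions on $\CC^d$ defined
at $c$. For real $y$ near $c$,
\[
\log\chi_i=\tfrac12\log\big(1+(|\chi_i|^2-1)\big)
+\sqrt{-1}\,\arctan(\operatorname{Im}\chi_i/\operatorname{Re}\chi_i).
\]
The right side has differential $d\chi_i/\chi_i$ wherever it is defined.
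Substitute it in~\eqref{eq:complex}. Take for the $\Lambda_l$ the real and
imaginary parts of the resulting expressions, together with those of finitely
many generators of the ideal of $O$. Then (a) holds. The common kernel at $c$
is $\hh_\CC c\cap\R^d=\hh c$, which is (b).\qed
\end{proof}

\subsubsection*{Control by Functional Equations.}
Now let $K$ be holonomic. Take each $F_i$ of the form $(f,f',\dots,f^{(k)})$,
with $k$ at least the order of a differential equation for $f$. Then
$F_i'=A_iF_i$ for a matrix $A_i$ over $\R(x_i)$. Let $A$ be the block diagonal
matrix of $1$-forms $A_i(x_i)\,dx_i$, so that $dF=AF$.

If no $a_i$ is a pole of $A_i$, let $T_N(x;a,b)$ be the Taylor polynomial of
degree less than $N$ at $a$ of the solution of $dy=Ay$ with $y(a)=b$. It is a
rational function of $(x,a,b)$. For $x,a\in[0,1]_K^n$, with $a$ avoiding the
poles, we have in $K$
\begin{equation}\label{eq:taylorK}
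|F(x)-T_N(x;a,F(a))|\le C\,|x-a|^N
\end{equation}
for a real $C$. To see this, take the equation expressing $F_i^{(j)}$ through
$F_i$, and clear its denominators. By (i) and (\textsc{tay}), its two sides
differ in $K$ by an infinitesimal. By (\textsc{fun}) they are equal. Now
\eqref{eq:taylorK} follows from (\textsc{tay}).

\begin{proposition}\label{prop:control}
For $K$ and $F$ as above, every rich set is controlled.
\end{proposition}

\begin{proof}
Let $Z$ be rich. By Remark~\ref{rmk:constant}, assume that no $x_i$ is constant
on $Z$.

\paragraph{Step 1 (The set $\Gamma\cap Z$).}
Let $Z_1$ be the set of regular points of $Z$ at which no $x_i$ is $0$, $1$ or
a pole of $A_i$, and at which the restriction of $dy-Ay$ to $Z$ has maximal
rank. It is Zariski open and non-empty. Removing the poles cuts $(0,1)^n$ into
finitely many open boxes. On such a box $J$, choose an analytic block diagonal
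fundamental matrix $Y$, so that $dY=AY$ and $F=Yc$ for some $c\in\R^d$. Put
\[
\delta_0(x,y)=Y(x)^{-1}y,\qquad\text{so that}\qquad
d\delta_0=Y^{-1}(dy-Ay).
\]
Over $J$, the map $\delta_0$ has constant rank on $Z_1$, and $\Gamma\cap Z_1$
is its fibre over $c$. Thus $\Gamma\cap Z_1$ is an analytic manifold.
By~\ref{G1} it has finitely many components.

We exclude from $Z^\circ$ the Zariski closures of the components that are not
dense in $Z$. It is then enough to find $Z^\circ$ and $S_N$ that work at the
points of one dense component $U$, since we can intersect the finitely many
results. Fix $U$, with its box $J$ and its $Y$ and $c$.

\paragraph{Step 2 (A Lie algebra).}
Let $\tilde U=\{(x,Y(x)):(x,F(x))\in U\}$, and let $V$ be its Zariski closure
in the space of pairs $w=(x,s)$, with $s$ a $d\times d$ matrix. The map
$\pi(x,s)=(x,sc)$ sends $V$ dominantly to $Z$. Put
\[
\Omega=s^{-1}(ds-As),\qquad \gamma(x,s)=Y(x)^{-1}s .
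\]
The form $\Omega$ is rational, and $\Omega=\gamma^{-1}d\gamma$ over $J$. Hence
$d\Omega=-\Omega\wedge\Omega$, and $\Omega$ vanishes on $\tilde U$. Apply
Lemma~\ref{lem:ax} to the entries of $\Omega$. It shows that, on a non-empty
Zariski open subset of $V$, the image $\Omega(T_wV)$ is a fixed space $\hh$ of
real matrices. A linear functional that kills $\hh$ kills $\Omega$ on $V$, and
so also kills $d\Omega=-\Omega\wedge\Omega$. Therefore $\hh$ is a Lie algebra.
Let $H$ be its connected Lie group.

Consider the regular points of $V$ at which $x\in J$, the matrix $s$ is
invertible, $\Omega$ has image $\hh$, and $\pi$ is a submersion into $Z_1$.
They form a semialgebraic manifold that contains a dense subset of $\tilde U$.
Let $W$ be the union of its connected components that meet $\tilde U$. This set
is semialgebraic. Since $\gamma$ is the identity matrix on $\tilde U$ and
$\gamma^{-1}d\gamma$ has image $\hh$, the map $\gamma$ is a submersion from $W$
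to the Lie group $H$.

The semialgebraic set $\pi(W)$ has $U$ in its closure, and
$\overline{\pi(W)}\setminus\pi(W)$ has dimension less than $\dim Z$. Let
$Z^\circ$ be $Z_1$ minus the Zariski closure of the latter set. Then
\begin{equation}\label{eq:lift}
U\cap Z^\circ\subseteq\pi(W).
\end{equation}

\paragraph{Step 3 (The sets $S_N$).}
Take the $\Lambda_l$ of Lemma~\ref{lem:orbit} for $H$ and $c$. On $W$ we have
$s^{-1}F(x)=\gamma(x,s)^{-1}c$. By part (a) of that lemma, each
\[
\big(W,\ \Lambda_l(s^{-1}F(x))\big)
\]
is a functional equation. The arguments of $\Lambda_l(y)$ are $O(|y-c|)$ near
$c$. So (\textsc{fun}) gives a real $\e>0$ such that, in $K$,
\[
(x,s)\in W\ \text{ and }\ |s^{-1}F(x)-c|\le\e
\quad\text{imply}\quad\Lambda_l(s^{-1}F(x))=0 .
\]
Let $\Lambda_l^N$ be the rational function obtained from $\Lambda_l$ by
replacing $\log(1+t)$ and $\arctan t$ by their Taylor polynomials of degree
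less than $N$ at $0$.

For a large real $C$, define $S_N$ as the set of
$(a,b)\in[0,1]^n\times\R^d$ such that either $a\notin J$, or for every
$(x,s)\in W$ there is $y$ with
\begin{align}
&|y-T_N(x;a,b)|\le C|x-a|^N,\label{eq:S1}\\
&|s^{-1}y-c|\le\e\ \Longrightarrow\
|\Lambda^N_l(s^{-1}y)|\le C|s^{-1}y-c|^N\text{ for all }l.\label{eq:S2}
\end{align}
This set is semialgebraic. To see that it contains $P$, evaluate its definition
in the real closed field $K$ and choose $y=F(x)$. Then \eqref{eq:S1} is
\eqref{eq:taylorK}. Condition~\eqref{eq:S2} follows from the functional
equations above and (\textsc{tay}) for $\log$ and $\arctan$.

\paragraph{Step 4 (The estimate).}
From here on all points are real. Let $u\in U\cap Z^\circ$.
By~\eqref{eq:lift}, choose $w_0\in W$ with $\pi(w_0)=u$. Then
$\gamma(w_0)c=\delta_0(u)=c$. Let
\[
\Sigma=\{e^\xi c:\xi\in\hh\text{ small}\}
\]
be the local orbit of $c$, a submanifold with tangent space $\hh c$ at $c$.

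Write $\gamma(w)=g(w)\gamma(w_0)$. Then $g$ is a submersion to $H$ that sends
$w_0$ to the identity, and $\delta_0(\pi(w))=g(w)c$. As $\pi$ is a submersion,
$\delta_0$ maps a neighbourhood of $u$ in $Z$ submersively to $\Sigma$. Let
$\delta$ be the orthogonal projection of $\delta_0-c$ to $\hh c$. Then
$\delta(u)=0$, and $\delta|_Z$ is a submersion at $u$.

Let $p=(a,b)\in S_N$ be near $u$, and put $t=\dist(p,Z)$. Lift a point of $Z$
nearest to $p$ to a point $w=(x,s)\in W$ near $w_0$. Then $|x-a|\le t$ and
$|sc-b|\le t$. Take $y$ as in the definition of $S_N$. The solution through $p$
is $x\mapsto Y(x)\delta_0(p)$, so \eqref{eq:S1} gives
\begin{equation}\label{eq:transport}
y=Y(x)\delta_0(p)+O(t^N).
\end{equation}
In particular $y=b+O(t)$, and $y'=s^{-1}y$ satisfies $y'=c+O(t)$.
By~\eqref{eq:S2} and Taylor's theorem, $\Lambda_l(y')=O(t^N)$ for all $l$. The
$\Lambda_l$ vanish on $\Sigma$, and their differentials at $c$ have common
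kernel $T_c\Sigma$. Therefore $\dist(y',\Sigma)=O(t^N)$.

By~\eqref{eq:transport}, $\delta_0(p)=\gamma(w)y'+O(t^N)$. The matrix
$\gamma(w)$ sends points of $\Sigma$ near $c$ into $\Sigma$, because
\[
\gamma(w)e^\xi c=g(w)\,e^{\gamma(w_0)\xi\gamma(w_0)^{-1}}c .
\]
Hence $\dist(\delta_0(p),\Sigma)=O(t^N)$. Near $c$, the manifold $\Sigma$ is a
Lipschitz graph over its tangent space. So
$|\delta_0(p)-c|=O(|\delta(p)|+t^N)$. Since
$\Delta(p)=Y(a)(\delta_0(p)-c)$, this proves~\eqref{eq:control}.\qed
\end{proof}

For Gaussian fields, a direct computation replaces the Lie algebra. It is given
in Appendix~\ref{app:gauss}.

\begin{proposition}\label{prop:gauss}
Let $K$ be a Gaussian field, and let each $F_i$ be $e^x$, $(\cos,\sin)$ or
$\mu$. Then every rich set is controlled.
\end{proposition}

\section{Completeness Results}\label{sec:completeness}

No sound system with finite proofs is complete for infinite theories. As
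observed in~\cite{BMPP24}, the judgements $(n+1)x\vdash ny$ together entail
$x\vdash y$, while no finite set of them does. For finite theories we have the
following.

\begin{theorem}[Finite Completeness]\label{thm:complete}
Let $S$ be a finite set of judgements of $\hl$ and $\gamma$ a judgement of
$\hl$. Then
\[
S\models\gamma\qquad\text{implies}\qquad\gamma\text{ is provable from }S .
\]
\end{theorem}

\begin{theorem}[Gaussian Completeness]\label{thm:gauss}
The same holds for $\gau$, whose system has \textup{(\textsc{gau})} in place of
\textup{(\textsc{fun})}.
\end{theorem}

We reduce both to a statement about fields. Its language is that of ordered
rings, with all real constants, the graphs of the functions $f$, and $E$.

\begin{theorem}[Transfer]\label{thm:transfer}
Every holonomic or Gaussian field $K$ embeds over $\R$ in an elementary
extension of $(\RG,\exp)$, by a map that preserves the functions $f$ and takes
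$E$ to $\exp$. In particular, every existential sentence true in $K$ is true in
$\R$.
\end{theorem}

The proof needs one more lemma. Let $M$ be an elementary extension of $\RG$,
and $\mathcal O_M$ its ring of bounded elements. The restrictions of $\exp$ to
bounded intervals define an isomorphism from $\mathcal O_M$ onto its group of
positive units. A \emph{partial exponential} on $M$ is a homomorphism
$E\colon D\to M^{>0}$ such that $D$ is a $\Q$-subspace containing
$\mathcal O_M$, the map $E$ extends this isomorphism, and $E(x)>x^N$ for all
$N$ and all positive infinite $x\in D$. Such a map is strictly increasing.

\begin{lemma}\label{lem:exp}
Every partial exponential extends, in some elementary extension $M'$ of $M$, to
one with domain $M'$ and image $M'^{>0}$.
\end{lemma}
This is proved in Appendix~\ref{app:exp}.

\begin{proof}[of Theorem~\ref{thm:transfer}]
First consider an existential sentence that is true in $K$ and does not mention
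$E$. Name the arguments and values of the functions by variables, and eliminate
the other quantifiers by Tarski's theorem. This reduces us to a sentence
\[
\exists x\in[0,1]^n\ \ (x,F(x))\in S,
\]
with $S$ semialgebraic. If $K$ is holonomic, add derivatives to the blocks so
that Proposition~\ref{prop:control} applies. If $K$ is Gaussian, eliminate
negated symbols and derivatives of $\mu$ by (i) and (\textsc{gau}), so that
Proposition~\ref{prop:gauss} applies. In both cases
Proposition~\ref{prop:remove} shows that the sentence is true in $\R$.

By compactness, $K$ with its functions $f$ embeds over $\R$ in an elementary
extension $M$ of $\RG$. The homomorphisms $E$ and $\exp$ agree on $[0,1]_K$,
and hence on $K\cap\mathcal O_M$. So $E(x+o)=E(x)\exp(o)$ defines a
homomorphism on $K+\mathcal O_M$. It is a partial exponential, because
$E(x)\ge(x/N)^N$ for all $N\ge1$ and all positive $x\in K$.

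Extend it by Lemma~\ref{lem:exp}. The result is an isomorphism of ordered
groups. It satisfies $E(x)>x^n$ for $x>n^2$: for bounded $x$ this is a property
of the restricted exponential, and for infinite $x$ it is part of the
definition. Now apply~\ref{G3}.\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:complete} and~\ref{thm:gauss}]
Suppose that $\gamma$ is not provable from $S$. Regard each formula whose
outermost connective is new as a propositional variable of $\pl$. By finite
completeness of $\pl$, for each finite set of axiom instances there is a
$\pl$-model that satisfies these instances and $S$, but not $\gamma$. An
ultraproduct of these models gives a real closed field $\R^*\supseteq\R$ and a
map $\M$ from formulas to $\R^*_{\ge0}\cup\{\infty\}$. It respects the
connectives of $\pl$, satisfies $S$ and all the axioms, and falsifies $\gamma$.

Let $K\subseteq\R^*$ be the set of differences of values of $\M$ other than
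$\infty$. It is an ordered ring containing $\R$. Because of $\lol$, each of its
non-negative elements is the value of a formula. By (\textsc{root}$_1$) and
(\textsc{root}$_2$), every polynomial over $K$ with negative constant term and
positive leading coefficient has a zero in $K$. This supplies inverses, square
roots of positive elements and, after possibly replacing $Q(t)$ by $-Q(-t)$,
zeros of monic polynomials of odd degree. Hence $K$ is real closed. The same
axioms show that $\rt$ has its intended meaning over $K$.

Define $f(\M(\phi))=\M([f]\phi)-\M([-f]\phi)$ for $\M(\phi)\le1$, and
\[
E\big(\M(\phi)-\M(\psi)\big)=\M(\exp\phi)/\M(\exp\psi).
\]
These are well defined by (\textsc{cong}), (\textsc{dom}) and (\textsc{exp}).
The analytic axioms say that $K$ is a holonomic field, or a Gaussian field in
the case of $\gau$. By (\textsc{dom}), (\textsc{exp}) and (\textsc{log}), the
map $\M$ evaluates $[f]$, $\exp$ and $\log$ by the clauses of
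Section~\ref{sec:hl}, read in $K$.

Only finitely many subformulas occur in $S$ and $\gamma$. Fix which of them
have value $\infty$, and introduce a variable for each of the others. The
semantic clauses for these subformulas, the truth of $S$ and the failure of
$\gamma$ then form an existential sentence true in $K$. Here the clause for
$\rt$ is semialgebraic, and the clause for $\log$ is written using $E$. By
Theorem~\ref{thm:transfer} the sentence is true in $\R$. A real witness is a
model of $S$ that falsifies $\gamma$.\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

Finite completeness of Lawvere logic survives the passage from polynomials to
exponentials and holonomic functions. The new analytic axioms are essentially
values, Taylor's formula and functional equations, and all further reasoning
takes place in $\pl$. The transfer theorem behind this does not depend on the
logic. It applies equally to any method that combines real algebra with
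instances of these axioms.

Several questions remain. We have not computed the radii in (\textsc{fun}),
although the Gaussian system does not need them. The proof gives no bound on
the order of the Taylor expansions that a derivation uses. Finally,
Proposition~\ref{prop:remove} makes no use of differential equations. An
extension to solutions of non-linear equations, or to the Gamma function on
compact intervals, therefore depends on finding a natural replacement for
Proposition~\ref{prop:control}.

\begin{thebibliography}{99}

\bibitem{AP10}
Akbarpour, B., Paulson, L.C.: MetiTarski: an automatic theorem prover for
real-valued special functions. J. Autom. Reasoning \textbf{44}, 175--205 (2010)

\bibitem{Ax71}
Ax, J.: On Schanuel's conjectures. Ann. of Math. \textbf{93}, 252--268 (1971)

\bibitem{BMPP23}
Bacci, G., Mardare, R., Panangaden, P., Plotkin, G.: Propositional logics for
the Lawvere quantale. In: MFPS 2023. ENTICS, vol.~3 (2023)

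\bibitem{BMPP24}
Bacci, G., Mardare, R., Panangaden, P., Plotkin, G.: Polynomial Lawvere logic.
arXiv:2402.03543 (2024)

\bibitem{BMPP26}
Bacci, G., Mardare, R., Panangaden, P., Plotkin, G.: Rational Lawvere logic.
In: CSL 2026. LIPIcs, vol.~363, article~3 (2026)

\bibitem{BG26}
Berarducci, A., Gallinaro, F.: On the elementary theory of the real exponential
field. arXiv:2603.08365 (2026)

\bibitem{BCFN21}
Bl\'azquez-Sanz, D., Casale, G., Freitag, J., Nagloo, J.: A differential
approach to Ax--Schanuel, I. arXiv:2102.03384 (2021)

\bibitem{Bobkov97}
Bobkov, S.G.: An isoperimetric inequality on the discrete cube, and an
elementary proof of the isoperimetric inequality in Gauss space. Ann. Probab.
\textbf{25}, 206--214 (1997)

\bibitem{BCR98}
Bochnak, J., Coste, M., Roy, M.-F.: Real Algebraic Geometry. Springer (1998)

\bibitem{Borel91}
Borel, A.: Linear Algebraic Groups, 2nd edn. Springer (1991)

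\bibitem{DW83}
Dahn, B.I., Wolter, H.: On the theory of exponential fields. Z. Math. Logik
Grundlag. Math. \textbf{29}, 465--480 (1983)

\bibitem{DMM94}
van den Dries, L., Macintyre, A., Marker, D.: The elementary theory of
restricted analytic fields with exponentiation. Ann. of Math. \textbf{140},
183--205 (1994)

\bibitem{DM96}
van den Dries, L., Miller, C.: Geometric categories and o-minimal structures.
Duke Math. J. \textbf{84}, 497--540 (1996)

\bibitem{DS00}
van den Dries, L., Speissegger, P.: The field of reals with multisummable
series and the exponential function. Proc. London Math. Soc. \textbf{81},
513--565 (2000)

\bibitem{GAC12}
Gao, S., Avigad, J., Clarke, E.M.: $\delta$-complete decision procedures for
satisfiability over the reals. In: IJCAR 2012. arXiv:1204.3513 (2012)

\bibitem{Grunbaum73}
Gr\"unbaum, F.A.: A new kind of inequality for Bessel functions. J. Math. Anal.
Appl. \textbf{41}, 115--121 (1973)

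\bibitem{HIM26}
Henrion, D., Ibrahim, A., Magron, V.: Exact positivity certificates for
polynomials over D-finite functions. arXiv:2612.38880 (2026)

\bibitem{Kov26}
Kovalyov, K.: On a fragment of the universal theory of the real exponential
field and $x^y$-integer parts of its models. arXiv:2612.01938 (2026)

\bibitem{Lawvere73}
Lawvere, F.W.: Metric spaces, generalized logic, and closed categories. Rend.
Sem. Mat. Fis. Milano \textbf{43}, 135--166 (1973)

\bibitem{MW96}
Macintyre, A., Wilkie, A.J.: On the decidability of the real exponential field.
In: Kreiseliana, pp. 441--467. A K Peters (1996)

\bibitem{MPP16}
Mardare, R., Panangaden, P., Plotkin, G.: Quantitative algebraic reasoning. In:
LICS 2016, pp. 700--709 (2016)

\bibitem{Miller10}
Miller, D.J.: Characterizing decidability in a quasianalytic setting.
arXiv:1008.2789 (2010)

\bibitem{Ressayre93}
Ressayre, J.-P.: Integer parts of real closed exponential fields. In:
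Arithmetic, Proof Theory, and Computational Complexity, pp. 278--288. Oxford
University Press (1993)

\bibitem{RS13}
Rolin, J.-P., Servi, T.: Quantifier elimination and rectilinearisation theorem
for generalised quasianalytic algebras. arXiv:1303.3724 (2013)

\end{thebibliography}

\appendix
\section{Appendix}\label{appendix}

\subsection{Extending a partial exponential}\label{app:exp}

\begin{proof}[of Lemma~\ref{lem:exp}]
Let $E\colon D\to M^{>0}$ be a partial exponential. In any elementary extension
$M'$, it extends to $D+\mathcal O_{M'}$ by $E(a+o)=E(a)\exp(o)$. Suppose that
$y\in M'$ and $z\in M'^{>0}$ satisfy, for all $a\in D$ and $N\ge1$,
\begin{equation}\label{eq:adjoin}
|y-a|>N,\qquad
\begin{cases}
z/E(a)>(y-a)^N&\text{if }y>a,\\
E(a)/z>(a-y)^N&\text{if }y<a.
\end{cases}
\end{equation}
Then setting $E(y)=z$ gives a partial exponential on
$D+\mathcal O_{M'}+\Q y$. Indeed, a new element has the form $q(y-a)+o$ with
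$q\in\Q\setminus\{0\}$, and its image is $(z/E(a))^q\exp(o)$.

We show that any one element can be added to the domain, and any one positive
element to the image. The lemma then follows by taking the union of an
elementary chain. By compactness, it suffices in each case to satisfy finitely
many of the conditions~\eqref{eq:adjoin} in $M$. We may take them to have the
same $N$.

\emph{Domain.} Let $y\in M\setminus D$. Every $y-a$ is infinite, since
$D\supseteq\mathcal O_M$. The conditions on $z$ are lower bounds from the
$a<y$, and positive upper bounds from the $a'>y$. They are compatible, because
\[
E(a')/E(a)=E(a'-a)>(a'-a)^{2N}\ge(y-a)^N(a'-y)^N .
\]

\emph{Image.} Let $z\in M^{>0}\setminus E(D)$, and put $z_a=z/E(a)$. Since
$E(D)$ contains the positive units of $\mathcal O_M$, each $z_a$ is infinite or
infinitesimal. Accordingly, we need $y$ to lie in the non-empty interval
\[
I_a=(a+N,\ a+z_a^{1/N})\qquad\text{or}\qquad I_a=(a-z_a^{-1/N},\ a-N).
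\]
Finitely many intervals have a common point if any two of them meet. So let
$v=a'-a>0$. Note that $z_a=z_{a'}E(v)$ and $E(v/N)\ge1+v/N$.
\begin{itemize}[noitemsep]
\item If $z_a$ and $z_{a'}$ are infinite, then
$z_a^{1/N}\ge z_{a'}^{1/N}(1+v/N)>N+v$.
\item If both are infinitesimal, then in the same way $z_{a'}^{-1/N}>N+v$.
\item Otherwise $z_a$ is infinite and $z_{a'}$ is infinitesimal. Then $E(v)$ is
infinite, and so is $v$. Hence
$z_a^{1/N}+z_{a'}^{-1/N}\ge E(v/2N)>v>2N$.
\end{itemize}
In each case $I_a$ meets $I_{a'}$.\qed
\end{proof}

\subsection{Control in Gaussian fields}\label{app:gauss}

\begin{proof}[of Proposition~\ref{prop:gauss}]
Let $Z$ be rich. By Remark~\ref{rmk:constant}, assume that no $x_i$ is constant
on it. View the two values in a $(\cos,\sin)$ block as one complex number
$y_i$. Then $|y_i|=1$ at $P$ by (\textsc{gau}), and on $Z$ by density. Put
$z_i=x_i$ for an $e^x$ block, and $z_i=\sqrt{-1}\,x_i$ for a $(\cos,\sin)$
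block. In both cases $y_i=e^{z_i}$ on $\Gamma$. For a $\mu$ block put
$a_j=1/x_j-1$, so that $y_j=m(a_j)$ on $\Gamma$ when $x_j\ne0$.

Choose a maximal set $I$ of blocks of the first two kinds whose $z_i$ are
$\Q$-linearly independent on $Z$ modulo constants. Choose a set $I'$ of $\mu$
blocks, one for each distinct function $x_j$ on $Z$. Consider the forms
\[
\omega_i=\frac{dy_i}{y_i}-dz_i\quad(i\in I),\qquad
\omega'_j=dy_j-(a_jy_j-1)\,da_j\quad(j\in I').
\]

\paragraph{Step 1 (These forms are independent on $Z$).}
Step~1 of Proposition~\ref{prop:control} gives a connected analytic manifold
$U\subseteq\Gamma\cap Z$, lying over $(0,1)^n$ and Zariski dense in $Z$. (To
make the equation for $\mu$ homogeneous, append the constant $1$ to its block.)
Lift $U$ by adding the coordinates $g_j=e^{-a_j^2/2}$, for $j\in I'$, and let
$V$ be the Zariski closure of the lift. Since $V$ dominates $Z$, it suffices to
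prove independence on $V$. Put
\[
\nu_j=\frac{dg_j}{g_j}+a_j\,da_j,\qquad\theta_j=g_j\,\omega_j' .
\]
The $\omega_i$ and $\nu_j$ are closed, and $d\theta_j=\nu_j\wedge\theta_j$. All
these forms vanish on the lift, and each is real or purely imaginary on $V$. By
Lemma~\ref{lem:ax}, any $\CC$-linearly independent forms in their $\CC$-span
are independent over $\CC(V)$. So only constant coefficients need be
considered.

We use a standard fact. If $\sum_l\kappa_l\,dh_l/h_l$ is the differential of a
rational function, and the $\kappa_l\in\CC$ are $\Q$-linearly independent, then
the rational functions $h_l$ are constant. Indeed, taking residues shows that
they have no zeros or poles on a normal projective model.

Suppose that $\sum_{i\in I}c_i\omega_i=0$, with the $c_i$ not all zero. Write
the $c_i$ as integer combinations of $\Q$-independent numbers. By the fact, a
non-trivial monomial in the $y_i$ is constant. On $U$, and hence on $Z$, a
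non-trivial integer combination of the $z_i$ is then constant. This contradicts
the choice of $I$.

Let $\mathcal E$ be the $\CC$-span of the $\omega_i$ and $\nu_j$. It remains to
show that the $\theta_j$ are independent modulo $\mathcal E$. If not, renumber
them and take a relation
\[
c_1\theta_1+\dots+c_k\theta_k+\omega=0
\qquad(c_j\ne0,\ \omega\in\mathcal E)
\]
with $k\ge1$ minimal. Apply $d$, and subtract the wedge product of $\nu_1$ with
the relation. This gives
\[
\textstyle\sum_{j\ge2}c_j(\nu_j-\nu_1)\wedge\theta_j=\nu_1\wedge\omega .
\]
By minimality, $\theta_2,\dots,\theta_k$ are independent modulo $\mathcal E$.
Hence $\nu_j=\nu_1$ for all $j\le k$, and $\nu_1\wedge\omega=0$. By the fact
above, $g_j=b_jg_1$ and $a_j^2=a_1^2+\kappa_j$ for constants $b_j$ and
$\kappa_j$. For $j\ge2$ we have $\kappa_j\ne0$, since $a_j$ and $a_1$ are
distinct and positive on $U$. The same fact shows that $\nu_1\ne0$, so
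$\omega=\kappa\nu_1$ for a constant $\kappa$.

Put $R=\sum_jc_jb_jy_j-\kappa/g_1$. After division by $g_1$, the relation reads
\[
dR=\Big(a_1R-\sum_jc_jb_j\frac{a_1}{a_j}\Big)\,da_1 .
\]
So $R$ is algebraic over $\CC(a_1)$. For $j\ge2$, the function $1/a_j$ has
trace zero over $\CC(a_1)$. Taking the normalised trace therefore gives a
rational function $R_0(a)$ with $R_0'=aR_0-c_1$. Such a function has no finite
pole, so it is a polynomial. Comparing degrees gives $R_0=0$ and $c_1=0$, a
contradiction.

\paragraph{Step 2 (The estimate).}
Let $Z^\circ$ be the set of regular points of $Z$ at which no $x_i$ is $0$ or
$1$, and the forms $\omega_i,\omega'_j$ are defined and independent. Near
$u\in\Gamma\cap Z^\circ$, put $\ell_i=\log(y_ie^{-z_i})$ for the blocks of the
first two kinds, using the principal logarithm. Then $\Delta_i=O(|\ell_i|)$.
Include in $S_N$ the equations $|y_i|=1$ for the $(\cos,\sin)$ blocks. On $S_N$
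and on $Z$, each $\ell_i$ is then real or purely imaginary, according to its
kind.

Let $\delta$ consist of the corresponding real or imaginary parts of the
$\ell_i$ for $i\in I$, and of the $\Delta_j$ for $j\in I'$. At $u$ we have
$d\ell_i=\omega_i$ and $d\Delta_j=\omega_j'$. So $\delta|_Z$ is a submersion at
$u$. The blocks in $I\cup I'$ have errors $O(|\delta|)$ on $S_N$. We must bound
the others.

Let $k\notin I$ be a block of one of the first two kinds. On $Z$ there is a
relation $\sum_iq_iz_i=\kappa$, with $i\in I\cup\{k\}$, integers $q_i$, and
$q_k\ne0$. By taking real or imaginary parts, we may assume that all its blocks
have the same kind. The addition laws extend $e^x$ and
$\cos x+\sqrt{-1}\sin x$ from $[0,1]_K$ to homomorphisms on the bounded
elements of $K$. Put $t=\sum_iq_iz_i-\kappa$. By (\textsc{tay}) at the real
point $\frac12$, for a suitable real $C$ the point $P$ satisfies
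\[
|t|\le\tfrac12\ \Longrightarrow\
\Big|e^{-\kappa}\prod_iy_i^{q_i}-\sum_{j<N}\frac{t^j}{j!}\Big|\le C|t|^N .
\]
Include this condition in $S_N$. Near $u$ we have $t=O(\dist(p,Z))$, so the
condition gives $\sum_iq_i\ell_i=O(\dist(p,Z)^N)$. This bounds $\ell_k$, and
hence $\Delta_k$, as required by~\eqref{eq:control}.

Finally, let $k\notin I'$ be a $\mu$ block, with $x_k=x_j$ on $Z$ and
$j\in I'$. Set $p_0=1$ and $q_0=0$ in the notation of (\textsc{gau}). By
(\textsc{tay}) and (\textsc{gau}), the point $P$ satisfies
\[
x_j\ne0\ \Longrightarrow\
\Big|y_k-\sum_{l<N}\frac{p_l(x_j)y_j+q_l(x_j)}{l!}(x_k-x_j)^l\Big|
\le C|x_k-x_j|^N .
\]
Include this in $S_N$ as well. Subtracting the real Taylor expansion of $\mu$
gives $\Delta_k=O(|\Delta_j|+\dist(p,Z)^N)$ near $u$. This completes the proof
of~\eqref{eq:control}.\qed
\end{proof}

\end{document}
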